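\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Square-zero upper triangular matrices and their kernels]{A short proof of the theorem of \c{S}ent\"urk and \"Unl\"u on square-zero upper triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a homogeneous square-zero upper triangular $N\times N$ matrix of polynomials in $r$ variables, of rank $N/2$ away from the origin, whose first $\cC$ columns and last $\cR$ rows vanish. \c{S}ent\"urk and \"Unl\"u proved that $N\geq 2^{r-1}(\cR+\cC)$ if $N<8$ or $r<3$, by analysing Borel orbits. We give a one-page proof, valid in every characteristic, by filtering the kernel bundle of $\psi$ on projective space. The same argument shows that $N\geq 2(\cR+\cC)+4$ whenever $r\geq 3$, and this bound is sharp for $r=3$.
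\end{abstract}

\maketitle

\section{Introduction}

A classical problem in transformation groups asks whether a product of spheres with a free action of $(\mathbb{Z}/p\mathbb{Z})^r$ must have at least $r$ factors. For $p=2$, Carlsson \cite{Carlsson1986} showed that a positive answer would follow from the characteristic $2$ case of an algebraic statement.

\begin{conjecture}\label{conjC}
Let $k$ be an algebraically closed field and $A=k[y_1,\dots,y_r]$, with $\deg y_i=-1$. Suppose that a differential graded $A$-module $M$ is free of finite rank $N$ over $A$ and that $0<\dim_k H(M)<\infty$. Then $N\geq 2^r$.
\end{conjecture}

For $r\leq 3$, this is due to Carlsson \cite{Carlsson1987} in characteristic $2$ and to Avramov, Buchweitz, and Iyengar \cite{ABI} in general. Iyengar and Walker \cite{IW} found counterexamples for $r\geq 8$ in every characteristic other than $2$. A recent preprint of VandeBogert \cite{VandeBogert} proves the characteristic $2$ case for all $r$.

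\c{S}ent\"urk and \"Unl\"u proposed a refinement that takes account of the zero rows and columns of the differential, and showed that it implies Conjecture \ref{conjC}. In terms of matrices it reads as follows.

\begin{conjecture}[{\cite[Conjectures 3 and 5]{SU}}]\label{conjSU}
Let $k$ be an algebraically closed field. Fix positive integers $r$, $m$, $n$, put $N=2n$, and fix integers $1\leq \cR,\cC\leq N$ and $d_1\geq\dots\geq d_N$. Let $\psi=(\psi_{ij})$ be a strictly upper triangular $N\times N$ matrix over $k[x_1,\dots,x_r]$ such that
\begin{enumerate}
\item[(a)] each nonzero entry $\psi_{ij}$ is homogeneous of degree $m(d_i-d_j+1)$;
\item[(b)] $\psi(\gamma)$ has square zero and rank $n$ for every $\gamma\in k^r-\{0\}$;
\item[(c)] the first $\cC$ columns and the last $\cR$ rows of $\psi$ are zero.
\end{enumerate}
Then $N\geq 2^{r-1}(\cR+\cC)$.
\end{conjecture}

Their main theorem \cite[Theorems 2 and 3]{SU} establishes this inequality when $N<8$ or $r<3$. Its proof rests on the classification of Borel orbits of square-zero matrices and their closure order. The range $N<8$ is divided into eight cases, and the case $r=2$ uses a formula for orbit dimensions and a recursive perturbation of $\psi$. \c{S}ent\"urk \cite{Senturk} later extended the orbit method to $N=8$ and observed that the conjecture fails for $r=3$, $N=12$.

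In this paper we prove the whole theorem of \c{S}ent\"urk and \"Unl\"u from one chain of subbundles on $\mathbb{P}^{r-1}_k$. Theorems \ref{thm1} and \ref{thm2} give, for every $N$,
\[
N\geq
\begin{cases}
\cR+\cC & \text{if } r\geq 1,\\
2(\cR+\cC) & \text{if } r\geq 2,\\
2(\cR+\cC)+4 & \text{if } r\geq 3.
\end{cases}
\]
The last bound is at least $8$, so the range $N<8$ needs no case analysis. The main observation is that, if $\psi v$ is one of the first $\cC$ basis vectors, then the last $\cR$ coordinates of $v$ do not depend on the choice of the local solution $v$. They are therefore global sections of line bundles. These bundles have negative degree, so the coordinates vanish when $r\geq2$.

Studying a matrix of constant rank through its kernel and image bundles is a standard method; see Sylvester \cite{Sylvester}, Ilic--Landsberg \cite{IL}, and Ellia--Menegatti \cite{EM}. The use of intermediate cohomology to distinguish a bundle from a sum of line bundles is familiar from Horrocks \cite{Horrocks}. The consequence $N\geq 8$ for $r\geq 3$ also follows from the rank inequalities of \cite{ABI}, which hold over much more general rings. Our proof uses no result from these papers or from \cite{SU}. It needs only the textbook facts listed in Section \ref{secnotes}. Section \ref{secproof} contains the proof, and Section \ref{secex} discusses sharpness.

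\section{Some notes on Conjecture \ref{conjSU} and projective space}\label{secnotes}

In \cite{SU} the hypothesis of Conjecture \ref{conjSU} is expressed as the existence of a nonconstant morphism from $\mathbb{P}^{r-1}_k$ to a weighted quasi-projective variety $V(d)_{\cR\cC}-L(d)$. By the definition in \cite[Section 3.1]{SU}, such a morphism is given by a strictly upper triangular matrix satisfying (a) for some $m\geq1$. Conditions (b) and (c) say that its values lie in that variety. Thus the two formulations agree.

Write $X=\mathbb{P}^{r-1}_k$, and write $H^i(F)$ for the cohomology of a sheaf $F$ on $X$. A \emph{subbundle} of a vector bundle is a subsheaf with locally free quotient. If a map of vector bundles on $X$ has the same rank at every closed point, then its kernel and image are subbundles, and their fibres are the pointwise kernels and images. We also use the following facts \cite[Theorem III.5.1 and Corollary II.6.17]{Hartshorne}.
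\begin{itemize}
\item[(F1)] If $r\geq 2$, then $H^0(\cO(t))=0$ for $t<0$. Equivalently, every map $\cO(a)\to\cO(b)$ with $a>b$ is zero.
\item[(F2)] If $r\geq 3$, then $H^1(\cO(t))=0$ for every integer $t$.
\item[(F3)] Every line bundle on $X$ is isomorphic to some $\cO(t)$.
\end{itemize}

\section{Kernel bundles of square-zero matrices}\label{secproof}

Throughout this section, $\psi$ satisfies the hypotheses of Conjecture \ref{conjSU}. Only the differences of the $d_i$ matter, so we assume that $d_1=0$.

\subsection{The kernel bundle}
We use the following notation.
\begin{itemize}
\item $E_j=\cO(md_1)\oplus\dots\oplus\cO(md_j)$ for $0\leq j\leq N$, and $E=E_N$.
\end{itemize}
By (a), the entry $\psi_{ij}$ is a map $\cO(md_j)\to\cO(md_i+m)$. Hence $\psi$ is a map of vector bundles $E\to E(m)$.
\begin{itemize}
\item $K\subseteq E$ is the kernel of $\psi$.
\item $W\subseteq E$ is the inverse image of $E_{\cC}(m)$ under $\psi$.
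\end{itemize}
By (b), the image of $\psi(\gamma)$ lies in its kernel, and both have dimension $n$, so they are equal. Therefore $K$ is a subbundle of rank $n$, and there is an exact sequence
\begin{equation}\label{eqseq}
0\longrightarrow K\longrightarrow E\xrightarrow{\ \psi\ }K(m)\longrightarrow 0.
\end{equation}
By (c), the map $\psi$ kills $E_{\cC}$, and its image $K(m)$ lies in $E_{N-\cR}(m)$. Thus
\begin{equation}\label{eqincl}
E_{\cC}\subseteq K\subseteq E_{N-\cR},\qquad\text{and so}\qquad \cC\leq n\leq N-\cR .
\end{equation}
By \eqref{eqseq} and \eqref{eqincl}, the map $\psi$ induces isomorphisms
\begin{equation}\label{eqW}
W/K\cong E_{\cC}(m)\qquad\text{and}\qquad E/W\cong (K/E_{\cC})(m).
\end{equation}
In particular, $W$ is a subbundle of $E$ of rank $n+\cC$.

\subsection{A map of negative degree and proof of first main result}

\begin{lemma}\label{lemkey}
If $r\geq 2$, then $W\subseteq E_{N-\cR}$.
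\end{lemma}

\begin{proof}
Since $K\subseteq E_{N-\cR}$, the projection $W\to E/E_{N-\cR}$ factors through $W/K$. By \eqref{eqW}, the induced map has the form
\[
\bigoplus_{i\leq \cC}\cO(md_i+m)\longrightarrow\bigoplus_{j>N-\cR}\cO(md_j).
\]
For these indices \eqref{eqincl} gives $i<j$, hence $md_i+m>md_j$. The map is zero by (F1).
\end{proof}

\begin{theorem}\label{thm1}
We always have $N\geq\cR+\cC$, and if $r\geq2$ then $N\geq 2(\cR+\cC)$. In particular, Conjecture \ref{conjSU} is true when $r<3$.
\end{theorem}

\begin{proof}
The first inequality is contained in \eqref{eqincl}. If $r\geq 2$, comparing ranks in Lemma \ref{lemkey} gives $n+\cC\leq 2n-\cR$, that is, $n\geq\cR+\cC$.
\end{proof}

\subsection{Cohomology of the kernel and proof of second main result}

\begin{theorem}\label{thm2}
If $r\geq 3$, then $N\geq 2(\cR+\cC)+4$. Consequently, Conjecture \ref{conjSU} is true when $N<8$.
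\end{theorem}

\begin{proof}
Let $r\geq3$. By Lemma \ref{lemkey}, we have a chain of subbundles
\[
K\subseteq W\subseteq E_{N-\cR}\subseteq E.
\]
The outer quotients $W/K\cong E_{\cC}(m)$ and $E/E_{N-\cR}$ are direct sums of bundles $\cO(t)$. The middle quotient $E_{N-\cR}/W$ is a vector bundle of rank $n-\cR-\cC$. We must show that this rank is at least $2$.

Suppose that it is at most $1$. By (F3), the middle quotient is then zero or some $\cO(t)$. By (F2), every twist of each of the three quotients has vanishing $H^1$. The long exact cohomology sequences show that the same is true of every twist of $E/K\cong K(m)$. In particular, $H^1(K(-m))=0$. Twisting \eqref{eqseq} by $\cO(-m)$ now gives an exact sequence
\[
H^0(E(-m))\longrightarrow H^0(K)\longrightarrow H^1(K(-m))=0.
\]
The left-hand term vanishes by (F1), because $md_i-m<0$ for all $i$. Hence $H^0(K)=0$. But $\cC\geq1$, so $K$ contains $E_1=\cO$, which has a nonzero global section. This contradiction proves the inequality.

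Since $\cR,\cC\geq1$, we have shown that $r\geq3$ forces $N\geq8$. So if $N<8$, then $r<3$ and Theorem \ref{thm1} applies.
\end{proof}

\section{Examples and a problem}\label{secex}

The bounds of Theorem \ref{thm1} are attained for $r=1$ and $r=2$ by the examples in \cite[Section 4]{SU}. The Buchsbaum--Rim complex \cite{BR} attains the bound of Theorem \ref{thm2}, as we now check. In both examples below, $r=3$, $m=1$, and $S=k[x,y,z]$.

\begin{example}
For $a\geq1$, let $B$ be the $a\times(a+2)$ matrix whose $i$th row $b_i$ has $x,y,z$ in positions $i,i+1,i+2$ and zeros elsewhere. At every $\gamma\neq0$ it is in echelon form with no zero row, so it has rank $a$. Define an alternating $(a+2)\times(a+2)$ matrix $P$ of forms of degree $a$ by
\[
u^{T}Pv=\det(u,v,b_1^T,\dots,b_a^T).
\]
The kernel of $P(\gamma)$ is spanned by the vectors $b_i(\gamma)^T$. Hence $P(\gamma)$ has rank $2$, and $PB^T=0$ and $BP=0$. It follows that
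\[
\psi=\begin{bmatrix}0&B&0&0\\0&0&P&0\\0&0&0&B^T\\0&0&0&0\end{bmatrix},
\]
with diagonal blocks of sizes $a,a+2,a+2,a$, has square zero and rank $2a+2$ at every $\gamma\neq0$. Condition (a) holds with $d_i=0$ for $i\leq 2a+2$ and $d_i=1-a$ otherwise. Here $\cR=\cC=a$ and $N=4a+4=2(\cR+\cC)+4$. For $a=2$ these are the parameters of the counterexample to Conjecture \ref{conjSU} noted in \cite{Senturk}.
\end{example}

In response to that counterexample, \c{S}ent\"urk \cite[Conjecture 1.4]{Senturk} suggested the bound $N\geq2^{r-1}(\max(\cR,\cC)+1)$. For $r=3$ and $\cR=\cC$, this is exactly Theorem \ref{thm2}. It can fail when $\cR\neq\cC$.

\begin{example}
The ring $Q=S/(x^2,y^2,z^2,xyz)$ has Hilbert series $1+3t+3t^2$, and its socle is spanned by $xy,xz,yz$. Its minimal free resolution is
\[
S\longleftarrow S(-2)^3\oplus S(-3)\longleftarrow S(-4)^6\longleftarrow S(-5)^3\longleftarrow0 .
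\]
Indeed, the generators of the ideal and the socle determine the terms in homological degrees $1$ and $3$. The remaining term is read from
\[
(1+3t+3t^2)(1-t)^3=1-3t^2-t^3+6t^4-3t^5 .
\]
Let $\psi$ be the matrix of the total differential, with the basis ordered from left to right as displayed. Let $d_i$ be the homological degree of the $i$th basis element minus its internal degree. Then $d=(0,-1,-1,-1,-2,\dots,-2)$ is nonincreasing, and (a) holds. Since $Q$ is supported at the origin, the resolution is split exact near every $\gamma\neq0$, which gives (b). As required in \cite{Senturk}, we also have $\psi(0)=0$, and the homology $Q$ is nonzero and finite dimensional. Here $\cC=1$ and $\cR=3$, so $N=14<16=4(\max(\cR,\cC)+1)$.
\end{example}

The least possible value of $n-\cR-\cC$, the rank of the middle quotient in the proof of Theorem \ref{thm2}, is thus $0$ for $r=2$ and $2$ for $r=3$. This leaves the following problem.

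\begin{question}
What is the least possible value of $n-\cR-\cC$ for a given $r\geq4$?
\end{question}

\end{document}
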